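\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathbf d}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Monotone sets in almost abelian Carnot groups]{Classification of monotone sets in almost abelian Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the monotone sets, in the sense of Cheeger and Kleiner, in every Carnot group with an abelian subgroup of codimension one. This includes the Engel group and the model filiform groups of all steps, whereas earlier classifications concern groups of step two. Monotone sets are encoded by circle-valued solutions of a kinetic equation on the space of horizontal lines. Once its directions of invariance are factored out, each non-constant solution is a vortex around an entire Lipschitz graph of codimension two, and we determine which graphs occur. In the Engel group these are the surfaces of cubic polynomials whose differences have only real roots.
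\end{abstract}

\maketitle

\section{Introduction}

We study the measurable subsets $E$ of a Carnot group $\G$ for which
\begin{equation}\label{eq:mono}
t\mapsto\one_E(g\exp(tZ))\quad\text{is monotone on }\R,
\end{equation}
where $g\in\G$ and $Z\neq0$ belongs to the first layer of the Lie algebra. The curves in \eqref{eq:mono} are the horizontal lines. The set $E$ is \emph{precisely monotone} if \eqref{eq:mono} holds on every horizontal line. It is \emph{monotone} if \eqref{eq:mono} holds on almost every horizontal line, up to a null set of times.

In the first Heisenberg group $\mathbb H^1$, Cheeger and Kleiner \cite{CK} showed that nontrivial monotone sets are half-spaces, and deduced that $\mathbb H^1$ has no bi-Lipschitz embedding into $L^1$. The quantitative theory of \cite{CKN} builds on this classification. It was extended to $\mathbb H^n$ by Naor and Young \cite{NY}, and for precisely monotone sets to groups of M\'etivier type and to $\mathbb H^1\times\R$ by Morbidelli \cite{Mo}. In step two and rank three, Morbidelli and Rigot \cite{MR} described measurable precisely monotone sets as sublevel sets of horizontally affine functions, that is, functions which are affine on horizontal lines.

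In step three or higher, to our knowledge, no classification is known in any group; the problem is discussed in \cite{AL,Mo,MR}. Rigot \cite{Ri} proved that monotone sets locally minimize the perimeter in every Carnot group. On the other hand, sets with constant horizontal normal are monotone, and Bellettini and Le Donne \cite{BLD13,BLD21} found infinite-dimensional families of such sets in step three. As noted in \cite{AL}, horizontally affine functions therefore cannot account for all monotone sets.

We solve the classification problem in all \emph{almost abelian} Carnot groups, those with an abelian subgroup of codimension one. Their rank and step are arbitrary. The first example of step three is the Engel group $\F_3$, which is $\R^4$ with the horizontal vector fields
\[
\partial_x+u_1\partial_{u_0}+u_2\partial_{u_1},\qquad \partial_{u_2}.
\]
In this group the answer reads as follows.

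\begin{prop}\label{prop:engel}
A measurable set $E\subset\F_3$ is monotone if and only if $E$ or its complement agrees, up to a null set, with one of the following.
\begin{enumerate}
\item A set $\{P>0\}$, where $P$ is a linear combination of the horizontally affine functions
\[
1,\quad x,\quad u_2,\quad 2u_1-xu_2,\quad 6u_0-4xu_1+x^2u_2.
\]
\item A set
\[
E_\Gamma=\bigcup_{\gamma\in\Gamma}\left\{\begin{gathered}u_2>\gamma''(x),\\ 3(u_0-\gamma(x))(u_2-\gamma''(x))>2(u_1-\gamma'(x))^2\end{gathered}\right\},
\]
where $\Gamma$ is a closed set of real polynomials of degree at most three, homeomorphic to $\R^2$, such that no difference of two distinct elements of $\Gamma$ has a non-real root.
\end{enumerate}
\end{prop}

\begin{rem}\label{rem:normal}
The set $E_\Gamma$ has constant normal exactly when all elements of $\Gamma$ have the same third derivative. This is the case studied in \cite{BLD13}. Example~\ref{ex:adm}(3) below gives an infinite-dimensional family of monotone sets without constant normal.
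\end{rem}

We turn to the general setting. Given positive integers $\dd=(d_1,\dots,d_p)$, let $\G_\dd$ be the Carnot group with coordinates $x$ and $u^i_k$, $1\le i\le p$, $0\le k<d_i$, and with horizontal vector fields
\[
Z_0=\partial_x+\sum_{i=1}^p\sum_{k=0}^{d_i-2}u^i_{k+1}\partial_{u^i_k},\qquad Z_i=\partial_{u^i_{d_i-1}}\quad(1\le i\le p).
\]
It has rank $p+1$ and step $d=\max d_i$. Every almost abelian Carnot group of dimension at least two is of this form.\footnote{An abelian subalgebra $\mathfrak a$ of codimension one contains $[\mathfrak g,\mathfrak g]$, by nilpotency. Hence $\mathfrak g_1=\R Z_0\oplus\mathfrak a_1$ with $\mathfrak a_1\subset\mathfrak a$, and $\mathfrak g_{k+1}=\ad_{Z_0}^k\mathfrak a_1$ for $k\ge1$. Take a basis $Z_1,\dots,Z_p$ of $\mathfrak a_1$ adapted to the kernels of the powers of $\ad_{Z_0}$. The nonzero vectors $\ad^k_{Z_0}Z_i$ then form a basis of $\mathfrak a$.} For $p=1$ we get the model filiform group $\F_d$.

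Let $V_n$ be the space of real forms of degree $n$ in two variables $X,Y$. We identify it with the polynomials of degree at most $n$ by setting $(X,Y)=(x,1)$. We also identify $\xi\in\R^2$ with the linear form $\xi_1X+\xi_2Y$, so that $\xi^n\in V_n$. The horizontal lines of $\G_\dd$ on which $x$ is not constant are the curves of jets
\[
x\mapsto j_xc=\big(x,(c_i^{(k)}(x))_{1\le i\le p,\,0\le k<d_i}\big),\qquad c\in V_\dd:=V_{d_1}\oplus\dots\oplus V_{d_p}.
\]
Set
\[
a(s,\xi)=(s_1\xi^{d_1},\dots,s_p\xi^{d_p}),\qquad L_\xi=\{a(s,\xi):s\in\R^p\}.
\]
Then $j_xc=j_x\tilde c$ if and only if $c-\tilde c\in L_{(1,-x)}$.

A monotone set meets almost every line $c$ in $\{x:m_1x+m_2>0\}$, for a unique vector $m=m(c)\in S^1$. The requirement that these traces agree where two lines cross becomes the kinetic equation
\begin{equation}\label{eq:kin}
a(s,\xi)\cdot\nabla_cf=0\quad\text{in }\mathcal D'(V_\dd\times S^1),\qquad f(c,\xi)=\one_{\xi\wedge m(c)>0},
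\end{equation}
for all $s\in\R^p$. We call a measurable map $m:V_\dd\to S^1$ satisfying \eqref{eq:kin} a \emph{state}. This is a circle-valued version, without entropy production, of the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. For $\dd=(1)$ it describes the zero-energy states of Jabin, Otto and Perthame \cite{JOP}, who showed that the entire ones are constants or point vortices. A different extension of that result to higher dimensions is due to Bochard and Ignat \cite{BI}.

Our vortices turn around sets of codimension two. Let $n$ be odd. For $e\in\R^2\setminus\{0\}$ we define the open convex cone
\[
K_e=\operatorname{int}\big\{\eta_1^n+\dots+\eta_N^n:\ N\ge1,\ \eta_k\in\R^2,\ e\cdot\eta_k>0\big\}\subset V_n,
\]
and we put $\PP=\bigcup_{e\ne0}K_e$. We call $\Gamma\subset V_n$ \emph{admissible} if it is closed, homeomorphic to $\R^{n-1}$, and
\begin{equation}\label{eq:chord}
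(\Gamma-\Gamma)\cap\PP=\emptyset .
\end{equation}

\begin{example}\label{ex:adm}
The following facts are proved in Appendix~\ref{a:adm}.
\begin{enumerate}
\item For $n=1$ the admissible sets are the points.
\item For $n=3$ the cone $\PP$ consists of the nonzero cubics with a non-real root.
\item If $g:\R^2\to\R^2$ is $1$-Lipschitz, then the polynomials
\[
w_1(x^3-3x)+w_2(3x^2-1)+(1+x^2)\big(g_1(w)x+g_2(w)\big),\qquad w\in\R^2,
\]
form an admissible subset of $V_3$.
\item For each odd $n$ there is a subspace $W\subset V_n$ of codimension two such that all admissible sets are entire Lipschitz graphs over $W$. Every entire graph with sufficiently small Lipschitz constant is admissible.
\end{enumerate}
\end{example}

By a \emph{reduction of degree $n$} we mean a nonzero linear map
\[
D:V_\dd\to V_n,\qquad Dc=\sum_{d_i\ge n}q_i(\partial_X,\partial_Y)c_i,
\]
where $q_i$ is a real form of degree $d_i-n$. Since $DL_\xi\subset\R\xi^n$, it induces a polynomial map $\pi_D:\G_\dd\to\F_n$ by $\pi_D(j_xc)=j_x(Dc)$.

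\begin{thm}\label{thm:kin}
\textup{(i)} Let $n$ be odd and let $\Gamma\subset V_n$ be admissible. There is a unique map $m_\Gamma:V_n\to S^1\cup\{0\}$ such that
\begin{equation}\label{eq:vortex}
\{e\cdot m_\Gamma>0\}=\Gamma+K_e\qquad\text{for all }e\neq0.
\end{equation}
It vanishes exactly on $\Gamma$, is continuous elsewhere, and is a state.

\textup{(ii)} Every state on $V_\dd$ agrees almost everywhere with a constant or with $m_\Gamma\circ D$, for some reduction $D$ of odd degree $n$ and some admissible $\Gamma\subset V_n$.
\end{thm}

The proof is organized around the set $\Gamma$ where $m$ is discontinuous. On $\gamma+L_\xi$, with $\gamma\in\Gamma$, the only possible values of $m$ are $\pm\xi$. We show that this information survives when vectors with different nearby velocities $\xi$ are added. Such sums fill open cones, and by comparing these cones we find that the sign does not depend on $\gamma$. Two cases remain. If some direction is degenerate, in the sense that no point of $\Gamma$ determines its sign, then $m$ is invariant in that direction and one of the degrees can be lowered. If no direction is degenerate, then $p=1$, the degree is odd, and $m$ is a vortex.

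Proposition~\ref{prop:engel} is the case $\dd=(3)$ of our main result.

\begin{thm}\label{thm:mono}
For $n$ odd and $\Gamma\subset V_n$ admissible, let
\[
E_\Gamma=\{j_xc:\ x\in\R,\ c\in\Gamma+K_{(x,1)}\}\subset\F_n.
\]
A measurable set $E\subset\G_\dd$ is monotone if and only if it agrees, up to a null set, with
\[
E_0=\{\alpha x+\beta>0\}\qquad\text{or}\qquad E_0=\pi_D^{-1}(E_\Gamma),
\]
where $\alpha,\beta\in\R$, $D$ is a reduction of odd degree $n$, and $\Gamma\subset V_n$ is admissible. All these sets $E_0$ are open and precisely monotone. If $E$ is itself precisely monotone, then $E_0\subset E\subset\overline{E_0}$.
\end{thm}

The description of $E_\Gamma$ by translates of cones is reminiscent of that of constant normal sets by translates of a semigroup in \cite{BLD21}. Our argument uses the linear structure of $V_\dd$, and it does not cover groups such as the free group of rank two and step three.

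\begin{example}
In step two only $n=1$ occurs, and the nontrivial sets $E_0$ are half-spaces in exponential coordinates. For measurable subsets of $\F_2=\mathbb H^1$ and $\G_{(2,1)}=\mathbb H^1\times\R$ we recover the theorems of \cite{CK,Mo}. More generally, if $d$ is even, then every monotone subset of $\F_d$ is, up to a null set, the preimage of a monotone subset of $\F_{d-1}$ under one of the maps
\[
(x,(u_k)_{k<d})\mapsto\Big(x,\big((e_1-e_2x)u_{k+1}+e_2(d-k)u_k\big)_{k<d-1}\Big),\qquad e\ne0.
\]
Indeed, a real form of odd degree $d-n$ has a real linear factor.
\end{example}

\subsection*{Notation}
We write $\omega_\phi=(\cos\phi,\sin\phi)$, $\xi^\perp=(-\xi_2,\xi_1)$, $\xi\wedge\eta=\xi^\perp\cdot\eta$ and $\partial_e=e_1\partial_X+e_2\partial_Y$. We set $\sgn0=0$. The set of nonnegative combinations of $\xi_1,\dots,\xi_N$ is $\cone(\xi_1,\dots,\xi_N)$. The rotation $R_t$ of angle $t$ acts linearly on $V_n$ by $R_t(\xi^n)=(R_t\xi)^n$. Each $V_n$ carries a fixed rotation invariant Euclidean norm, and $B_r(c)$ is an open ball.

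\subsection*{Structure of the paper}
Section~\ref{s:proofs} contains the proofs of Theorems~\ref{thm:kin} and~\ref{thm:mono}. The elementary geometry of the cones $K_e$ and of admissible sets is collected in Appendix~\ref{a:adm}. Appendix~\ref{a:comp} gives the form of velocity averaging that we need.

\section{Proofs of the main results}\label{s:proofs}

\subsection*{Reduction to a pointwise identity}
Let $V=V_\dd$. By the Vandermonde determinant,
\begin{equation}\label{eq:span}
L_{\xi_0}+\dots+L_{\xi_d}=V\qquad\text{if $\xi_0,\dots,\xi_d$ are pairwise non-parallel.}
\end{equation}
Given a state $m$, we write $f_\phi=f(\cdot,\omega_\phi)$. We call $\phi$, or $\omega_\phi$, \emph{regular} if $\{m=\pm\omega_\phi\}$ is a null set. All but countably many angles are regular, and $\phi\mapsto f_\phi\in L^1_{loc}$ is continuous at each of them. Hence \eqref{eq:kin} gives
\begin{equation}\label{eq:inv}
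f_\phi(\cdot+v)=f_\phi\ \text{ a.e.},\qquad\text{for $\phi$ regular and }v\in L_{\omega_\phi}.
\end{equation}

The next two lemmas are analogues of known regularity results for scalar conservation laws \cite{DOW,Si}, and \eqref{eq:sign} below has counterparts in \cite{CK,JOP}. Since \eqref{eq:kin} has no right-hand side, direct proofs are available.

\begin{lem}\label{lem:eps}
For every $\delta\in(0,1)$ there is $\e>0$ with the following property. If $m$ is a state, $m_0\in S^1$, and the mean of $|m-m_0|$ on $B_{2r}(c_0)$ is at most $\e$, then $|m-m_0|\le\delta$ a.e.\ in $B_r(c_0)$.
\end{lem}

\begin{proof}
After translating and dilating, $c_0=0$ and $r=1$. Since $\omega_{\phi-h}+\omega_{\phi+h}=2\cos h\,\omega_\phi$, we have
\[
f_\phi\le f_{\phi-h}+f_{\phi+h}\qquad\text{for }0<h<\pi/2 .
\]
Let $A_\phi$ be the convolution with the uniform probability measure on the ball of radius $1/(d+1)$ in $L_{\omega_\phi}$. By \eqref{eq:inv}, $f_\phi=A_\phi f_\phi$ for regular $\phi$. Using these two facts alternately, we obtain for all but countably many $\phi$ that
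\begin{equation}\label{eq:tree}
f_\phi\le\sum A_{\phi_0}A_{\phi_1}\cdots A_{\phi_d}f_{\phi_d}\quad\text{a.e.}
\end{equation}
The sum runs over the $2^d$ sequences with $\phi_0=\phi$ and $\phi_k=\phi_{k-1}\pm4^{-k}\delta$. The mutual distances of the angles in such a sequence lie between $4^{-d}\delta$ and $\delta/3$. By \eqref{eq:span}, the operator $A_{\phi_0}\cdots A_{\phi_d}$ is therefore the convolution with a function supported in $\overline{B_1}$ and bounded by a constant $C_\delta$.

Write $m_0=\omega_\theta$ and let $\theta+\delta/2<\phi<\theta+\pi-\delta/2$. Then $\omega_{\phi_d}\wedge m_0\le-\sin(\delta/6)$, so that $f_{\phi_d}\le|m-m_0|/\sin(\delta/6)$. For small $\e$, \eqref{eq:tree} gives $f_\phi<1$, that is $\omega_\phi\wedge m\le0$, a.e.\ in $B_1$. Letting $\phi$ tend to the two ends of its interval shows that the angle between $m$ and $m_0$ is at most $\delta/2$.
\end{proof}

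Let $\Gamma=\Gamma(m)$ be the set of points at which $m$ has no essential limit. By Lemma~\ref{lem:eps} it contains no Lebesgue point of $m$, so it is a null set. \emph{From now on every state is taken equal to its essential limit on $V\setminus\Gamma$ and to $0$ on $\Gamma$.} Its restriction to $V\setminus\Gamma$ is then continuous.

\begin{lem}\label{lem:point}
Let $m$ be a state.
\begin{enumerate}
\item[(i)] An open set on which $m$ lies a.e.\ in a closed arc of length less than $\pi$ does not meet $\Gamma$. In particular $\Gamma$ is closed.
\item[(ii)] For all $c\in V$, $\xi\neq0$ and $v\in L_\xi$,
\begin{equation}\label{eq:sign}
\sgn\big(\xi\wedge m(c+v)\big)=\sgn\big(\xi\wedge m(c)\big).
\end{equation}
\item[(iii)] If states $m_j$ converge to $m$ in $L^1_{loc}$ and $c_j\to c\notin\Gamma(m)$, then $m_j(c_j)\to m(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On the open set write $m=\omega_\theta$, where $\theta$ takes values in a closed interval of length less than $\pi$. Suppose that the essential lower and upper limits of $\theta$ at a point $c_0$ differ. Choose regular angles $\phi_0>\dots>\phi_d$ strictly between them. Near $c_0$ we have $f_{\phi_k}=\one_{\theta>\phi_k}$, which increases with $k$. By \eqref{eq:span}, each small $v\in V$ is a sum of small vectors $v_k\in L_{\omega_{\phi_k}}$. For a.e.\ $c$ near $c_0$, \eqref{eq:inv} yields
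\[
f_{\phi_0}(c)=f_{\phi_0}(c+v_0)\le f_{\phi_1}(c+v_0)=f_{\phi_1}(c+v_0+v_1)\le\dots\le f_{\phi_d}(c+v).
\]
By Fubini's theorem, $f_{\phi_0}(c)\le f_{\phi_d}(\tilde c)$ for almost every pair $c,\tilde c$ near $c_0$. This is impossible, because $\{\theta>\phi_0\}$ and $\{\theta<\phi_d\}$ have positive measure in every neighborhood of $c_0$.

(ii) Let $|\xi|=1$ and $v=a(s,\xi)$. We may exchange $c$ with $c+v$ and $\xi$ with $-\xi$, so it suffices to show that $\xi\wedge m(c)>0$ implies $\xi\wedge m(c+v)>0$. There is $r>0$ such that $\eta\wedge m>0$ on $B_{2r}(c)$ for all $\eta$ near $\xi$. Choose two such regular directions $\xi_\pm$, one on each side of $\xi$, with $|a(s,\xi_\pm)-v|<r$. By \eqref{eq:inv}, $\xi_\pm\wedge m>0$ a.e.\ in $B_r(c+v)$. These two inequalities confine $m$ to a compact subarc of $\{\xi\wedge\cdot>0\}$, and we conclude by (i).

(iii) Given $\delta\in(0,1)$, Lemma~\ref{lem:eps} provides $r>0$ such that $|m_j-m(c)|\le\delta$ a.e.\ in $B_r(c)$ for all large $j$. By (i) this holds everywhere in $B_r(c)$.
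\end{proof}

\subsection*{Degenerate and non-degenerate directions}
Let $m$ be a state. By \eqref{eq:sign}, for $\gamma\in\Gamma$, $s\in\R^p$ and $\xi\in S^1$ we can write
\[
m(\gamma+a(s,\xi))=\sigma_\gamma(s,\xi)\,\xi,\qquad\sigma_\gamma(s,\xi)\in\{-1,0,1\}.
\]
The set $\{\sigma_\gamma\neq0\}$ is open, and $\sigma_\gamma$ is locally constant on it. We compare these signs by means of the following addition rule.

\begin{lem}\label{lem:sum}
Let $\gamma\in V$, and let $\xi_1,\dots,\xi_N$ be distinct points of an open half-circle. If $v_k\in L_{\xi_k}$ and $m(\gamma+v_k)\in\{0,\xi_k\}$ for each $k$, then
\[
m(\gamma+v_1+\dots+v_N)\in\cone(\xi_1,\dots,\xi_N).
\]
\end{lem}

\begin{proof}
Number the $\xi_k$ counterclockwise and use induction on $N$, the case $N=1$ being the hypothesis. Let $N\ge2$ and $c=\gamma+\sum v_k$. Since $m(c-v_1)\in\cone(\xi_2,\dots,\xi_N)$, we have $\xi_1\wedge m(c-v_1)\ge0$. Hence $\xi_1\wedge m(c)\ge0$ by \eqref{eq:sign}. Removing $v_N$ instead gives $\xi_N\wedge m(c)\le0$. These two inequalities define $\cone(\xi_1,\xi_N)$.
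\end{proof}

\begin{lem}\label{lem:signs}
Let $\gamma,\tilde\gamma\in\Gamma$.
\begin{enumerate}
\item[(i)] The set $\{\sigma_\gamma\ne0\}$ is dense in $\R^p\times S^1$.
\item[(ii)] We have $t\,\sigma_\gamma(s,\xi)\,\sigma_{\tilde\gamma}(ts,\xi)\ge0$ for all $t\in\R$, $s\in\R^p$ and $\xi\in S^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Given an open ball $U\subset\R^p$ and an open arc $I$ of length less than $\pi$, fix distinct $\xi_0,\dots,\xi_d\in I$ and put
\[
Q=\Big\{\sum_{k=0}^da(s_k,\xi_k):s_0,\dots,s_d\in U\Big\}.
\]
By \eqref{eq:span}, $Q$ contains a ball $B_r(v)$. Let $S\subset\R^2$ be the closed sector generated by $I$, so that $S\cap(-S)=\{0\}$.

(i) Suppose that $\sigma_\gamma=0$ on $U\times I$. Lemma~\ref{lem:sum}, applied to the $\xi_k$ and to the $-\xi_k$, gives $m=0$ on $\gamma+Q$. But $\Gamma$ is a null set.

(ii) We may assume that $\sigma=\sigma_\gamma(s,\xi)$ and $\tilde\sigma=\sigma_{\tilde\gamma}(ts,\xi)$ are nonzero, so that $t\ne0$. Choose $U\times I$ around $(s,\xi)$ on which both signs stay constant. For every integer $N\ge1$, a point of $NQ$ is a limit of sums
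\[
\sum_{k=0}^d\sum_{l=1}^Na(s_k,\xi_{k,l}),\qquad s_k\in U,
\]
with pairwise distinct $\xi_{k,l}\in I$. The sets $\{m\in\pm S\}$ are closed, since $0\in S$. Hence Lemma~\ref{lem:sum} gives, for all integers $N,\tilde N\ge1$,
\begin{equation}\label{eq:balls}
m\in\sigma S\ \text{ on }B_{Nr}(\gamma+Nv),\qquad m\in\tilde\sigma S\ \text{ on }B_{\tilde N|t|r}(\tilde\gamma+\tilde Ntv).
\end{equation}
If $t>0$, take $N,\tilde N$ large with $|N-\tilde Nt|\le1$. The two balls overlap, and $\sigma=\tilde\sigma$ follows because $\Gamma$ is a null set.

Now let $t<0$ and suppose that $\sigma=\tilde\sigma$. By (i), after moving $(s,\xi)$ slightly, we also have $\sigma_\gamma(ts,\xi)\ne0$. By the case $t=1$ this sign equals $\tilde\sigma$, so we may assume $\tilde\gamma=\gamma$. The argument leading to \eqref{eq:balls} can then be applied to both families of vectors at once. It gives $m\in\sigma S$ on
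\[
\gamma+NQ+\tilde NtQ\supset B_{Nr}\big(\gamma+(N+\tilde Nt)v\big).
\]
Letting $N,\tilde N\to\infty$ with $|N+\tilde Nt|\le1$, we get $m\in\sigma S$ on all of $V$. By Lemma~\ref{lem:point}(i) the set $\Gamma$ is empty, a contradiction.
\end{proof}

\begin{lem}\label{lem:dense}
If $m$ is not constant, then $\Gamma+\bigcup_{\xi}L_\xi$ is dense in $V$. In particular $\Gamma\ne\emptyset$.
\end{lem}

\begin{proof}
Suppose that an open ball $U$ misses this set. For $c\in U$, the affine space $c+L_{m(c)}$ does not meet $\Gamma$. By \eqref{eq:sign} and continuity,
\begin{equation}\label{eq:char}
m=m(c)\quad\text{on }c+L_{m(c)},\qquad c\in U.
\end{equation}

Assume first that $m$ is not constant on $U$, so that $m(U)$ contains an open arc $J$. By Lemma~\ref{lem:comp}, a subsequence of the states $m_j=m(j\,\cdot)$ converges in $L^1_{loc}$ to a state $m_\infty$. For each $\xi\in J$ choose $c_\xi\in U$ with $m(c_\xi)=\xi$. By \eqref{eq:char},
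\[
m_j\big(c_\xi/j+a(s,\xi)\big)=\xi\qquad\text{for all }s\in\R^p.
\]
Lemma~\ref{lem:point}(iii) now gives $m_\infty(a(s,\xi))\in\{0,\xi\}$ for all $s\in\R^p$ and $\xi\in J$. Taking $s=0$ and two values of $\xi$, we see that $0\in\Gamma(m_\infty)$. The sign function $\sigma_0$ of $m_\infty$ is nonnegative on $\R^p\times J$. By Lemma~\ref{lem:signs}(i) there is $(s,\xi)$ with $\sigma_0(s,\xi)=\sigma_0(-s,\xi)=1$. This contradicts Lemma~\ref{lem:signs}(ii).

Thus $m$ equals a constant $\xi$ on $U$. We claim that $m=\xi$ on $U+F$ for every subspace
\[
F=\bigoplus_{i=1}^p\xi^{d_i-k_i}V_{k_i},\qquad0\le k_i\le d_i .
\]
When all $k_i$ vanish this is \eqref{eq:char}. Suppose it holds for $F$, and let $\tilde F$ be obtained by raising one index $k_i=k<d_i$ to $k+1$. For $\eta=\xi+t\xi^\perp$ and $t\to0$,
\[
t^{-k-1}\eta^{d_i}\longrightarrow\binom{d_i}{k+1}\xi^{d_i-k-1}(\xi^\perp)^{k+1}\qquad\text{modulo }\xi^{d_i-k}V_k .
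\]
As $U+F$ is open, for each $c\in U+\tilde F$ the space $c+L_\eta$ meets $U+F$ for all small $t\neq0$. By \eqref{eq:sign}, $\sgn(\eta\wedge m(c))=\sgn(\eta\wedge\xi)$ for these $t$, which forces $m(c)=\xi$. This proves the claim. Taking $F=V$ shows that $m$ is constant, contrary to our assumption.
\end{proof}

We call a state on $V_n$, with $n$ odd, a \emph{vortex} if $\Gamma\neq\emptyset$ and
\begin{equation}\label{eq:out}
m(\gamma+\xi^n)\in\{0,\xi/|\xi|\}\qquad\text{for all }\gamma\in\Gamma,\ \xi\in\R^2\setminus\{0\}.
\end{equation}

\begin{lem}\label{lem:dich}
Let $m$ be a non-constant state. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There are $\xi\in S^1$ and $v\in L_\xi\setminus\{0\}$ such that $m(\cdot+tv)=m$ for all $t\in\R$.
\item[(ii)] We have $p=1$, $d$ is odd, and $m$ or $c\mapsto m(-c)$ is a vortex.
\end{enumerate}
\end{lem}

\begin{proof}
Call $(s,\xi)\in(\R^p\setminus\{0\})\times S^1$ \emph{non-degenerate} if $\sigma_\gamma(ts,\xi)\ne0$ for some $\gamma\in\Gamma$ and $t\ne0$. In that case set $\sigma(s,\xi)=\sgn(t)\sigma_\gamma(ts,\xi)$. By Lemma~\ref{lem:signs}(ii) this does not depend on the choice of $\gamma$ and $t$. The function $\sigma$ is locally constant and odd in $s$.

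Suppose that some $(s,\xi)$ is degenerate, and let $v=a(s,\xi)$. Then $\Gamma+\R v=\Gamma$. If $c=\gamma+a(\tilde s,\eta)\notin\Gamma$ with $\gamma\in\Gamma$, then $c+tv\notin\Gamma$ and
\[
m(c+tv)=\sigma(\tilde s,\eta)\eta=m(c).
\]
Such points are dense by Lemma~\ref{lem:dense}, and (i) follows by continuity.

Otherwise $\sigma$ is defined on all of $(\R^p\setminus\{0\})\times S^1$. Since $\sigma$ is odd in $s$, this set is disconnected. So $p=1$, and $\sigma=\sgn s$ or $\sigma=-\sgn s$. If $d$ were even, then $a(s,-\xi)=a(s,\xi)$ would give $\sigma(s,-\xi)=-\sigma(s,\xi)$. Hence $d$ is odd, and the two choices of $\sigma$ are the two cases of (ii).
\end{proof}

\subsection*{Vortices and admissible sets}
In this subsection $V=V_n$ with $n$ odd. We use the splitting $V_n=W\oplus\lambda(\R^2)$ of Appendix~\ref{a:adm}.

\begin{lem}\label{lem:core}
If $m$ is a vortex, then $\Gamma=\Gamma(m)$ is admissible and $\{e\cdot m>0\}=\Gamma+K_e$ for all $e\ne0$.
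\end{lem}

\begin{proof}
A point $c\in\Gamma+K_e$ has the form $\gamma+\sum\eta_k^n$ with $e\cdot\eta_k>0$. After merging parallel vectors, \eqref{eq:out} and Lemma~\ref{lem:sum} give $m(c)\in\cone(\eta_1,\dots,\eta_N)$. Hence
\begin{equation}\label{eq:incl}
\Gamma+K_e\subset\Gamma\cup\{e\cdot m>0\}.
\end{equation}
Suppose that $\tilde\gamma-\gamma\in K_e$ with $\gamma,\tilde\gamma\in\Gamma$. Since $K_{-e}=-K_e$, the open set $(\gamma+K_e)\cap(\tilde\gamma+K_{-e})$ contains $(\gamma+\tilde\gamma)/2$. By \eqref{eq:incl} it lies in the null set $\Gamma$, which is absurd. This proves \eqref{eq:chord}, and then \eqref{eq:incl} gives $\Gamma+K_e\subset\{e\cdot m>0\}$.

Conversely, let $e\cdot m(c)>0$. The set $\{e\cdot m>0\}\cap(c-K_e)$ is open and nonempty. By Lemma~\ref{lem:dense} it contains a point $\gamma+\eta^n$ with $\gamma\in\Gamma$, and $e\cdot\eta>0$ by \eqref{eq:out}. Thus $c\in\gamma+\eta^n+K_e\subset\gamma+K_e$.

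By Lemma~\ref{lem:graph}, it remains to show that $\Gamma$ meets $w+\lambda(\R^2)$ for every $w\in W$. Fix $\gamma\in\Gamma$. By \eqref{eq:lambda}, $w+\lambda(b)\in\gamma+K_b$ for large $|b|$, so that $b\cdot m(w+\lambda(b))>0$. If the plane missed $\Gamma$, then $b\mapsto m(w+\lambda(b))$ would be a continuous unit vector field pointing outward on the boundary of a large disc. Brouwer's theorem excludes this.
\end{proof}

\begin{lem}\label{lem:exist}
For every admissible $\Gamma\subset V_n$ there is a vortex $m$ with $\Gamma(m)=\Gamma$.
\end{lem}

\begin{proof}
We first perturb $\Gamma$, using the classical idea that exponential averaging does not create sign changes. Let
\[
T_\e=\int_0^\infty\exp(-t)R_{\e t}\,dt .
\]
This operator tends to the identity as $\e\to0$, so it is invertible for small $\e>0$. We claim that
\begin{equation}\label{eq:secant}
T_\e(\xi^n-\eta^n)\in\PP\qquad\text{for all }\xi\ne\eta\text{ in }\R^2 .
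\end{equation}
The nonzero form $\xi^n-\eta^n$ is a linear combination of $\omega_\phi^n$ and $\omega_\psi^n$ for some $\phi<\psi<\phi+\pi$. Since $\omega^n_{t+\pi}=-\omega^n_t$, its image under $T_\e$ is a nontrivial linear combination of
\[
\int_\phi^\psi\exp(-t/\e)\,\omega_t^n\,dt\qquad\text{and}\qquad\int_\psi^{\phi+\pi}\exp(-t/\e)\,\omega_t^n\,dt .
\]
A negative coefficient becomes positive when the corresponding arc is shifted by $\pi$. Whichever arcs are shifted, the two resulting arcs are adjacent on the circle and have total length $\pi$. So \eqref{eq:secant} follows from \eqref{eq:moment}.

The differences of $\Gamma_\e=T_\e^{-1}\Gamma$ lie in the closed cone $\mathcal N_\e=T_\e^{-1}(V_n\setminus\PP)$. By \eqref{eq:secant}, this cone contains no nonzero form $\xi^n-\eta^n$. Hence the continuous map
\[
\Gamma_\e\times\R^2\to V_n,\qquad(\gamma,\xi)\mapsto\gamma+\xi^n,
\]
is injective. It is also proper, because homogeneity and compactness give $|v|+|\xi^n|\le C_\e|v+\xi^n|$ for $v\in\mathcal N_\e$. Its domain is homeomorphic to $\R^{n+1}$, so by invariance of domain it is a homeomorphism onto $V_n$.

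Define $m_\e(\gamma+\xi^n)=\xi/|\xi|$ for $\xi\ne0$, and $m_\e=0$ on $\Gamma_\e$. The set $\Gamma_\e$ is null by Lemma~\ref{lem:graph}. The map $m_\e$ is continuous off $\Gamma_\e$ and has no essential limit at any point of $\Gamma_\e$. For $\xi\ne0$, the function $\xi\wedge m_\e$ vanishes exactly on $\Gamma_\e+\R\xi^n$. On each line parallel to $\xi^n$ it is therefore either identically zero, or continuous without zeros. Thus $m_\e$ satisfies \eqref{eq:sign} and is a state.

By Lemma~\ref{lem:comp}, the $m_\e$ converge in $L^1_{loc}$ to a state $m$ along a sequence $\e\to0$. We apply Lemma~\ref{lem:point}(iii) to the points $T_\e^{-1}\gamma+\xi^n$ with $\gamma\in\Gamma$. For $\xi=0$ this gives $\Gamma\subset\Gamma(m)$. For $\xi\ne0$ it gives \eqref{eq:out} at all $\gamma\in\Gamma$. By Lemma~\ref{lem:signs}, \eqref{eq:out} then holds at all points of $\Gamma(m)$, so $m$ is a vortex. By Lemmas~\ref{lem:core} and~\ref{lem:graph}, both $\Gamma$ and $\Gamma(m)$ are graphs over all of $W$. Hence they are equal.
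\end{proof}

\subsection*{Proofs of Theorem~\ref{thm:kin} and Theorem~\ref{thm:mono}}

\begin{proof}[Proof of Theorem~\ref{thm:kin}]
Existence in (i) follows from Lemmas~\ref{lem:core} and~\ref{lem:exist}. Uniqueness holds because a vector $m\in S^1\cup\{0\}$ is determined by the set $\{e:e\cdot m>0\}$.

We prove (ii) by induction on $\sum d_i$. Let $m$ be non-constant. In case (ii) of Lemma~\ref{lem:dich}, we conclude by Lemma~\ref{lem:core} with $D=\pm\mathrm{id}$. In case (i), $m$ is invariant along some $v=a(s,\xi)\ne0$ with $|\xi|=1$. Among the indices with $s_i\neq0$ choose one with $d_i$ largest. Let $\dd'$ be obtained from $\dd$ by lowering $d_i$ by one, and define $D_1:V_\dd\to V_{\dd'}$ by
\[
(D_1c)_i=\partial_{\xi^\perp}c_i,\qquad(D_1c)_k=c_k-\frac{s_k\,d_k!}{s_i\,d_i!}\,\partial_\xi^{\,d_i-d_k}c_i\quad(k\neq i).
\]
The last term is omitted when $s_k=0$. The map $D_1$ is onto and has kernel $\R v$. For $\eta\in S^1\setminus\{\pm\xi\}$ it sends $L_\eta$ onto the corresponding subspace of $V_{\dd'}$. Therefore $m=m'\circ D_1$, where $m'$ satisfies \eqref{eq:sign} for all these $\eta$ and so is a state.

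If $d_i=1$, then \eqref{eq:sign} shows that $m'$ does not depend on its $i$-th component, and we delete this component. At least one component remains, since $m$ is not constant. By induction, $m'=m_\Gamma\circ D'$. The composition $D=D'D_1$ is nonzero and is again a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $E$ be monotone and put $e_x=(x,1)$. The map
\[
S^1\to L^1_{loc}(\R),\qquad m\mapsto\one_{\{x:\,e_x\cdot m>0\}},
\]
is a homeomorphism onto the set of monotone functions with values in $\{0,1\}$. Hence there is a measurable $m:V_\dd\to S^1$ such that
\begin{equation}\label{eq:Em}
\one_E(j_xc)=\one_{e_x\cdot m(c)>0}\qquad\text{for a.e. }(c,x).
\end{equation}
We have $e_x\cdot m=(1,-x)\wedge m$, and the left-hand side of \eqref{eq:Em} is invariant under translation of $c$ by $L_{(1,-x)}$. Since also $f(c,-\xi)=1-f(c,\xi)$ almost everywhere, $m$ is a state. The map $(c,x)\mapsto j_xc$ is a submersion onto $\G_\dd$. So Theorem~\ref{thm:kin} and \eqref{eq:Em} show that $E$ agrees with one of the sets $E_0$ up to a null set.

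We next show that each $E_0$ is open and precisely monotone. This is clear for $\{\alpha x+\beta>0\}$. Let $\xi=(1,-x)$. The cone $\overline{K_{e_x}}$ contains $\pm\xi^n$. It therefore also contains
\[
\xi^{n-1}Y=\lim_{t\downarrow0}\frac{(\xi+tY)^n-\xi^n}{nt}.
\]
The first fact and \eqref{eq:vortex} give
\begin{equation}\label{eq:EGamma}
j_xc\in E_\Gamma\iff c\in\Gamma+K_{e_x}\iff e_x\cdot m_\Gamma(c)>0 .
\end{equation}
Thus $E_\Gamma$ is open, and is monotone on the lines $x\mapsto j_xc$. The second fact gives monotonicity on the remaining horizontal lines, which are $t\mapsto j_x(c+t\xi^{n-1}Y)$. A reduction $D$ sends $\bigoplus_i\xi^{d_i-1}V_1$ into $\xi^{n-1}V_1$. Hence $\pi_D$ maps each horizontal line, whether or not $x$ is constant on it, affinely into a horizontal line. It follows that $\pi_D^{-1}(E_\Gamma)$ is open and precisely monotone.

For the last assertion, it suffices to show that a precisely monotone set $F$ whose intersection with an open set $U$ is null does not meet $U$. We then apply this to $F=E$, $U=\G_\dd\setminus\overline{E_0}$ and to $F=\G_\dd\setminus E$, $U=E_0$.

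Let $j_{x_0}c_0\in U$ and $g_x(c)=\one_F(j_xc)$. The function $g_x$ is invariant under $L_{(1,-x)}$, and $g_x\le g_{x-h}+g_{x+h}$ at every point. Choose $r>0$ such that $j_xc\in U$ for $|c-c_0|<2r$ and $|x-x_0|<r$. By Fubini's theorem there is $h\in(0,r)$ such that $g_y=0$ a.e.\ in $B_{2r}(c_0)$ for each of the $2^d$ points $y=x_0\pm4^{-1}h\pm\dots\pm4^{-d}h$. Majorize each such $g_y$ by a Borel indicator function $\tilde g_y$ with the same property. The iteration leading to \eqref{eq:tree} now holds pointwise and gives
\[
g_{x_0}(c_0)\le\sum A_{x_0}\cdots A_{x_d}\tilde g_{x_d}(c_0),\qquad x_k=x_{k-1}\pm4^{-k}h.
\]
Here $A_x$ averages over the ball of radius $r/(d+1)$ in $L_{(1,-x)}$. By \eqref{eq:span} each term vanishes, so $j_{x_0}c_0\notin F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:engel} and Remark~\ref{rem:normal}]
For $n=1$ we have $\Gamma=\{\gamma\}$ and $\pi_D^{-1}(E_\Gamma)=\{j_xc:Dc(x)>\gamma(x)\}$. On $V_3$,
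\[
\partial_X^2c=c'',\qquad\partial_X\partial_Yc=2c'-xc'',\qquad\partial_Y^2c=6c-4xc'+x^2c''.
\]
Together with the sets $\{\alpha x+\beta>0\}$, this gives the first family.

For $n=3$, $D$ is multiplication by some $q\neq0$. By \eqref{eq:vortex} and \eqref{eq:EGamma}, $\pi_D^{-1}(E_\Gamma)$ is $E_{\Gamma/q}$ if $q>0$, and is its complement up to a null set if $q<0$. If $j_xc=(x,u_0,u_1,u_2)$, then
\[
\partial_{e_x}c=3u_0Y^2+2u_1Y(X-xY)+\tfrac12u_2(X-xY)^2 .
\]
This form is positive definite exactly when $u_2>0$ and $3u_0u_2>2u_1^2$. The formula for $E_\Gamma$ now follows from \eqref{eq:cubic}, and the condition on $\Gamma$ from Example~\ref{ex:adm}(2).

Constant normal means that there is a nonzero linear form $\nu$ on the first layer such that $Z\one_E\ge0$ whenever $\nu(Z)\ge0$. The line $c$ has direction $Z_0+c'''Z_1$. By \eqref{eq:EGamma}, it enters or leaves $E_\Gamma$ according to the sign of the first component of $m_\Gamma(c)$. On the dense set of points $c=\gamma+\xi^3\notin\Gamma$, this is the sign of $c'''-\gamma'''$. So the normal is constant if $\gamma'''$ is constant on $\Gamma$.

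Suppose instead that $\gamma'''<\kappa<\tilde\gamma'''$ for some $\gamma,\tilde\gamma\in\Gamma$. By Lemma~\ref{lem:signs}(i), after adjusting $\kappa$, there are lines $\gamma+\xi^3$ and $\tilde\gamma+\eta^3$ outside $\Gamma$ with third derivative $\kappa$. All lines near the first one enter $E_\Gamma$, and all lines near the second one leave it. Hence $(Z_0+\kappa Z_1)\one_{E_\Gamma}$ has no sign.
\end{proof}

\appendix

\section{Cones of powers and admissible sets}\label{a:adm}

Let $n$ be odd. The cone $K_e$ is nonempty by \eqref{eq:span}. It does not contain $0$, since its elements are positive at the point $(X,Y)=e$. If $h\ge0$ is integrable on the half-circle $H_e=\{\eta\in S^1:e\cdot\eta>0\}$ and is not a.e.\ zero, then
\begin{equation}\label{eq:moment}
\int_{H_e}h(\eta)\,\eta^n\,d\eta\in K_e .
\end{equation}
Otherwise some nonzero linear functional $\ell$ would be nonnegative on $\overline{K_e}$ and nonpositive on the integral. But $\ell(\eta^n)$ is a nonzero homogeneous polynomial in $\eta$, so it would be positive a.e.\ on $H_e$.

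Define linear maps $M:V_n\to V_1=\R^2$ and $\lambda:\R^2\to V_n$ by
\[
M=\frac1{n!}(\partial_X^2+\partial_Y^2)^{(n-1)/2},\qquad\lambda(b)=\frac1\pi\int_{S^1}(b\cdot\eta)\,\eta^n\,d\eta .
\]
We have $M(\eta^n)=\eta$ for $\eta\in S^1$, so $M\lambda=\mathrm{id}$. Thus $V_n=W\oplus\lambda(\R^2)$ with $W=\ker M$. The integrand defining $\lambda(b)$ is even, so $\lambda(b)\in K_b$ for $b\ne0$ by \eqref{eq:moment}. By rotation invariance and scaling there is $C_n$ such that
\begin{equation}\label{eq:lambda}
v+\lambda(b)\in K_b\qquad\text{whenever }v\in V_n,\ |b|>C_n|v| .
\end{equation}

\begin{lem}\label{lem:graph}
A set $\Gamma$ satisfying \eqref{eq:chord} is the graph $\{w+\lambda(g(w)):w\in A\}$ of a Lipschitz map $g:A\to\R^2$ with $A\subset W$. It is admissible if and only if $A=W$. Conversely, the graph of any $g:W\to\R^2$ with sufficiently small Lipschitz constant is admissible.
\end{lem}

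\begin{proof}
The first statement follows from \eqref{eq:lambda}. If $A=W$, then $\Gamma$ is closed and homeomorphic to $\R^{n-1}$. If $\Gamma$ is admissible, then $A$ is closed because the projection $\Gamma\to A$ is bi-Lipschitz, and open by invariance of domain. Hence $A=W$.

For the converse we claim that $|c|\le C|Mc|$ on $\PP$. After a rotation, $c=\sum t_k\omega_{\phi_k}^n$ with $t_k>0$ and $0<\phi_k<\pi$. The smooth function $\omega_\phi^n-\cos\phi\,X^n$ vanishes at $0$ and $\pi$, so its norm is at most $C\sin\phi$ on $[0,\pi]$. Therefore
\[
|c|\le C\Big|\sum t_k\cos\phi_k\Big|+C\sum t_k\sin\phi_k\le C|Mc| .
\]
If $g$ is $\kappa$-Lipschitz, every difference $c$ of points of its graph satisfies $|Mc|\le C\kappa|c|$. For small $\kappa$, such a difference cannot lie in $\PP$.
\end{proof}

This proves Example~\ref{ex:adm}(4), and (1) is immediate. Now let $n=3$. The map $\partial_e:V_3\to V_2$ is onto, its kernel $\R(e^\perp)^3$ lies in $\overline{K_e}$, and $\partial_e\eta^3=3(e\cdot\eta)\eta^2$. Hence
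\begin{equation}\label{eq:cubic}
K_e=\{c\in V_3:\partial_ec\text{ is positive definite}\}.
\end{equation}
If $c\in K_e$, then $t\mapsto c(e^\perp+te)$ is a polynomial of degree three with positive derivative, so it has non-real roots. Conversely, a nonzero cubic form with a non-real root becomes $X(X^2+Y^2)$ after a linear change of variables, and the $X$-derivative of this form is positive definite. This proves (2).

For (3), a difference of two of the given forms restricts on $S^1$ to
\[
w_1\cos3\phi+w_2\sin3\phi+b_1\cos\phi+b_2\sin\phi,\qquad|b|\le|w| .
\]
If $|b|<|w|$, this function changes sign six times, so the form is not in $\PP$. The case $|b|=|w|$ follows because $\PP$ is open.

\section{A compactness lemma}\label{a:comp}

The following is an instance of the $L^2$ averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}. We include the standard argument.

\begin{lem}\label{lem:comp}
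Every sequence of states on $V_\dd$ has a subsequence that converges in $L^1_{loc}$ to a state.
\end{lem}

\begin{proof}
Let $m$ be a state, $\zeta\in C_c^\infty(V_\dd)$ and $g=\zeta f$. Let $\Pi_\xi$ be the orthogonal projection onto $L_\xi$, and let $\hat g(k,\xi)$ be the Fourier transform of $g$ in $c$. By \eqref{eq:kin},
\[
\iint(1+|\Pi_\xi k|^2)\,|\hat g(k,\xi)|^2\,dk\,d\xi\le C_\zeta .
\]
Since $m=\frac12\int_{S^1}\xi^\perp f\,d\xi$, the Cauchy--Schwarz inequality gives
\[
\int_{|k|>R}|\widehat{\zeta m}|^2\,dk\le C_\zeta\sup_{|k|>R}\int_{S^1}\frac{d\xi}{1+|\Pi_\xi k|^2}.
\]
By \eqref{eq:span}, for each $k\ne0$ we have $\Pi_\xi k=0$ for only finitely many $\xi$. By dominated convergence and compactness of the unit sphere, the right-hand side tends to $0$ as $R\to\infty$. So the states form a relatively compact subset of $L^2_{loc}$. If $m_j\to m$ almost everywhere, then $|m|=1$ a.e., the kinetic functions converge a.e.\ in $(c,\xi)$, and \eqref{eq:kin} passes to the limit.
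\end{proof}

\end{document}
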